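\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\trans}[4]{#1 \xrightarrow{#2/#3} #4}
\newcommand{\len}[1]{\lVert #1 \rVert}
\newcommand{\Ninf}{\mathbb{N}_\infty}

\title{On Word Length and the Structure of\\Partial Automaton Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  D'Angeli, Rodaro and Wächter proved that no automaton, complete or partial, generates a semidirect product $S \rtimes T$ in which $S$ is any semigroup and $T$ is a non-trivial subsemigroup of the free monogenic semigroup with a zero adjoined. We give a short, self-contained proof that involves no calculation in $S$ and never uses the action of $T$. It rests on two observations: passing to a section cannot increase word length, and linear growth bounds the number of elements of each length. The argument excludes every infinite semigroup of linear growth in which only finitely many elements are arbitrarily long products. We also shorten the proofs of the two other principal results of the same paper, on adjoined zeros and on inverse automaton semigroups. For these two, we keep the original constructions.
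\end{abstract}

\section{Introduction}

Finite transducers generate a wide variety of groups and semigroups, and it is usually hard to show that a given semigroup is not among them. Every automaton semigroup is finitely generated and residually finite and has a decidable word problem, but few obstructions are known beyond these properties. Brough and Cain asked for a general technique \cite[Question~16]{BC}.

The first example that passes these tests and still fails to be an automaton semigroup is due to Cain: the free semigroup $q^+$ of rank one \cite[Proposition~4.3]{Cain}. Brough and Cain extended this to all non-trivial subsemigroups $T$ of $(q^+)^0$ \cite[Theorem~15]{BC}. D'Angeli, Rodaro and Wächter then allowed partial automata and excluded every semidirect product $S \rtimes T$ with such a $T$ \cite[Theorem~19]{DRW}. Their theorem is our main subject. The survey \cite{RW} describes these results as generalizations of Cain's argument.\footnote{It lists one more such generalization, Theorem~1.2.1.4 of Wächter's doctoral thesis, which we have not been able to consult.}

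The proof in \cite{DRW} works with the degree of an element of $S \rtimes T$, that is, its second component. It constructs an element whose sections of finite degree all have the same degree. To this end, it takes an idempotent power of an endomorphism of $S$, enlarges the automaton, and rewrites a suitable power of a generator of largest finite degree as an explicit product of generators of smallest degree. Two lemmas on torsion under nearly injective homomorphisms then give a contradiction.

We use word length instead. A section is never longer than the element it comes from, so a \emph{shortest} element of a set closed under sections has sections of one length only. Thus, an extremal choice replaces the whole construction, and torsion plays no role. What we need in exchange is a uniform bound on the number of elements of each length, which takes a few lines of averaging. We retain two ingredients of \cite{DRW}: the reduction to finite $S$, and the idea of counting automata with a bounded number of states (see \cite[Lemma~17]{DRW}, which extends \cite[Lemma~14]{BC}).

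After the preliminaries in Section~\ref{sec:prelim}, we take up the three topics of \cite{DRW} in their original order. Section~\ref{sec:zero} relates partial automata to Cain's problem on removing a zero. Section~\ref{sec:non} contains the new proof for semidirect products. Section~\ref{sec:inverse} shows that inverse automaton semigroups are generated by invertible automata. These three sections are independent of each other, and none of them relies on a result of \cite{DRW}. In Sections~\ref{sec:zero} and~\ref{sec:inverse}, our contribution is only a shorter verification.

\section{Automaton Semigroups}\label{sec:prelim}

\paragraph{Semigroups and Partial Functions.}
All semigroups are non-empty, and $S^0$ denotes $S$ with a new zero adjoined. We identify $(q^+)^0$ with the additive semigroup $\Ninf = \{1, 2, \dots\} \cup \{\infty\}$. Partial functions are composed from right to left and identified with their graphs. An equation between values of partial functions means that both sides are undefined or both are defined and equal.

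\paragraph{Automata.}
An \emph{automaton} has a finite set of states, a finite alphabet $\Sigma$ and, for each state $q$ and input letter $a \in \Sigma$, at most one transition $\trans{q}{a}{b}{p}$ to a state $p$ with output $b \in \Sigma$. It is \emph{complete} if there is always exactly one. A state induces a partial function on $\Sigma^*$, which sends the input of each path starting there to its output. These functions generate a semigroup $H$, and any semigroup isomorphic to such an $H$ is an \emph{automaton semigroup}. It is a \emph{complete automaton semigroup} if the automaton can be chosen complete. We always write $Q \subseteq H$ for the finite set of functions induced by the states.

\paragraph{Sections.}
For $h \in H$ and $u \in \dom h$, the \emph{section} $h|_u$ is the partial function defined by $h(uv) = h(u)\, h|_u(v)$. The definition gives $h|_\varepsilon = h$, $(h|_u)|_v = h|_{uv}$ and
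\begin{equation}\label{eq:chain}
  (gh)|_u = g|_{h(u)} \, h|_u \qquad \text{for } u \in \dom gh .
\end{equation}
The following standard facts are all that Section~\ref{sec:non} uses about automata.

\begin{lemma}\label{lem:sections}
  Let $H$ be generated by an automaton.
  \begin{enumerate}[label=(\alph*), nosep]
    \item Every section of a product of $n$ elements of $Q$ is a product of $n$ elements of $Q$.
    \item For every $k$, only finitely many elements of $H$ have at most $k$ distinct sections.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The section of a state at $u$ is induced by the state reached after reading $u$, so (a) follows from \eqref{eq:chain}. For (b), take the sections $g$ of $h$ as states, with transitions $\trans{g}{a}{g(a)}{g|_a}$ for $a \in \Sigma \cap \dom g$. In this automaton, the state $h$ induces the function $h$. Up to renaming states, there are only finitely many automata over $\Sigma$ with at most $k$ states.
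\end{proof}

\section{Complete Automata and Adjoined Zeros}\label{sec:zero}

The proofs in \cite[Section~3]{DRW} modify an automaton and then check that all relations between its states survive. We avoid this check by defining the transitions on the whole semigroup at once, as is customary for wreath recursions.

A \emph{rule} on a semigroup $H$ is an automaton whose state set is $H$ itself (and thus possibly infinite). Call it \emph{multiplicative} if, for all $s, t \in H$, the transitions starting in $st$ are exactly the
\[
  \trans{st}{a}{c}{s't'} \qquad \text{for which there are transitions} \qquad \trans{t}{a}{b}{t'} \quad \text{and} \quad \trans{s}{b}{c}{s'} .
\]
Let $\widehat{s}$ be the partial function induced by the state $s$. For a multiplicative rule, induction on the input length shows that $s \mapsto \widehat{s}$ is a homomorphism. If it is injective and some finite generating set of $H$ is closed under the transitions, then the restriction of the rule to that set is an automaton generating $H$. Conversely, an automaton semigroup carries the \emph{natural rule} $\trans{s}{a}{s(a)}{s|_a}$, which is multiplicative by \eqref{eq:chain} and has $\widehat{s} = s$.

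The extra letters $\top$, $\bot$ and the marked letters in the next proof come from \cite{DRW}.

\begin{proposition}\label{prop:zero}
  For a semigroup $S$, the following are equivalent:
  \begin{enumerate}[label=(\roman*), nosep]
    \item $S$ is an automaton semigroup;
    \item $S^0$ is a complete automaton semigroup;
    \item $S^0$ is an automaton semigroup.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i)$\Rightarrow$(ii). Add the loops $\trans{s}{\top}{\top}{s}$ to the natural rule on $S$. This keeps it multiplicative. Now add the state $0$ and the letter $\bot$, and fill in every missing transition as $\trans{s}{x}{\bot}{0}$. The transition of $st$ on $x$ is a filled-in one exactly when passing $x$ through $t$ and then $s$ uses a filled-in one. In that case, both computations give the output $\bot$ and the state $0$. Hence, the new rule is multiplicative. It is complete, and $Q \cup \{0\}$ is closed under its transitions. Finally, $s \mapsto \widehat{s}$ is injective because $s = \widehat{s} \cap (\Sigma^* \times \Sigma^*)$ for $s \in S$ and only $0$ moves the letter $\top$.

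  (ii)$\Rightarrow$(iii) is trivial.

  (iii)$\Rightarrow$(i). Let $S^0$ be generated by an automaton over $\Sigma$, and add a marked copy $a^\bullet$ of every letter $a$. For $s \in S$ and letters with $s(a) = b$, take the transitions
  \[
    \trans{s}{a^\bullet}{b^\bullet}{s} \qquad \text{and, provided that } s|_a \neq 0, \qquad \trans{s}{a}{b}{s|_a} .
  \]
  This rule on $S$ is multiplicative by \eqref{eq:chain}, as a product in $S^0$ is non-zero exactly when both factors are. The set $Q \setminus \{0\}$ generates $S$ and is closed under the transitions.

  We show by induction on $|w|$ that $\widehat{s} = \widehat{t}$ implies $s(w) = t(w)$ for $s, t \in S$ and $w \in \Sigma^*$. Let $w = av$. The input $a^\bullet$ gives $s(a) = t(a)$, and we may assume that this value is defined. The input $a$ shows that either $s|_a = t|_a = 0$, or both sections lie in $S$ and satisfy $\widehat{s|_a} = \widehat{t|_a}$. In both cases, $s|_a(v) = t|_a(v)$ holds (by induction in the second), and so $s(w) = t(w)$.
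\end{proof}

The equivalence of (i) and (ii) immediately gives the link to \cite[Open problem~5.3]{Cain}.

\begin{corollary}[{\cite[Section~3]{DRW}}]
  All automaton semigroups are complete automaton semigroups if and only if the class of complete automaton semigroups contains $S$ whenever it contains $S^0$.
\end{corollary}

\section{Non-Automaton Semigroups}\label{sec:non}

\paragraph{Linear Growth.}
Let $H$ be a semigroup with a finite generating set $Q$. The \emph{length} $\len{h}$ of $h \in H$ is the least $n \geq 1$ such that $h$ is a product of $n$ elements of $Q$. We say that $H$ has \emph{linear growth} if there is a constant $C$ such that, for every $n \geq 1$, at most $Cn$ elements have length at most $n$.

It is classical that the number of elements of length exactly $n$ is then bounded. This follows, for example, from the proof of Bergman's gap theorem (see \cite[Chapter~2]{KL}). A direct argument is enough here.

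\begin{lemma}\label{lem:spheres}
  If $H$ has linear growth with constant $C$, then it has at most $C^2$ elements of each length.
\end{lemma}
\begin{proof}
  Let $\sigma(n)$ be the number of elements of length $n$. We have $1 \leq \sigma(1) \leq C$, so let $n \geq 2$. Since
  \[
    \sum_{i=1}^{n-1} \bigl( \sigma(i) + \sigma(n-i) \bigr) \leq 2C(n-1),
  \]
  some $i$ satisfies $\sigma(i) + \sigma(n-i) \leq 2C$. Cutting a shortest factorization after $i$ factors writes any element of length $n$ as a product of elements of lengths $i$ and $n - i$. Therefore, $\sigma(n) \leq \sigma(i)\,\sigma(n-i) \leq C^2$.
\end{proof}

Let $H_n$ be the set of all products of at least $n$ elements of $Q$. Then $H_1 \supseteq H_2 \supseteq \cdots$, and $H_\infty = \bigcap_{n \geq 1} H_n$ consists of the elements that are arbitrarily long products.

\begin{proposition}\label{prop:criterion}
  If $H$ is an infinite automaton semigroup of linear growth, then $H_\infty$ is infinite.
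\end{proposition}
\begin{proof}
  Suppose that $H_\infty$ is finite. Each $H_n$ is infinite, as it contains all elements of length at least $n$. Thus, we can choose an element $h_n$ of minimal length in $H_n \setminus H_\infty$.

  By Lemma~\ref{lem:sections}(a), every section of $h_n$ lies in $H_n$ and has length at most $\len{h_n}$. By minimality, it lies in $H_\infty$ or has length exactly $\len{h_n}$. Hence, $h_n$ has at most $|H_\infty| + C^2$ sections by Lemma~\ref{lem:spheres}. This bound does not depend on $n$, so the sequence $(h_n)$ takes only finitely many values by Lemma~\ref{lem:sections}(b). One of these values lies in infinitely many $H_n$ and, thus, in $H_\infty$. This contradicts the choice of the $h_n$.
\end{proof}

\paragraph{Semidirect Products.}
If a semigroup $T$ acts from the left on a semigroup $S$ by endomorphisms $\alpha_t$, then $S \rtimes T$ is the set $S \times T$ with the product $(s,t)(s',t') = (s\,\alpha_t(s'), tt')$. For $T \subseteq \Ninf$, we call $t$ the \emph{degree} of $(s,t)$. All we use about the product is that degrees add.

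\begin{theorem}[{\cite[Theorem~19]{DRW}}]\label{thm:main}
  No semidirect product $S \rtimes T$ of a semigroup $S$ with a non-trivial subsemigroup $T$ of $(q^+)^0$ is an automaton semigroup.
\end{theorem}
\begin{proof}
  Suppose that an automaton generates $H = S \rtimes T$. As $T$ is non-trivial, $\ell = \min T$ is finite. The degrees $\ell, 2\ell, \dots$ all occur, so $H$ is infinite. No element of degree $\ell$ is a product of two elements, so $S \times \{\ell\} \subseteq Q$ and $S$ is finite.

  Let $L$ be the largest finite degree of an element of $Q$. An element of length at most $n$ has its degree in $\{1, \dots, nL\} \cup \{\infty\}$. There are at most $|S|(nL + 1)$ such elements, so $H$ has linear growth. An element of $H_n$ has degree at least $n$, so $H_\infty$ is contained in the finite set $S \times \{\infty\}$. This contradicts Proposition~\ref{prop:criterion}.
\end{proof}

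Direct products \cite[Theorem~18]{DRW} are the case of the trivial action.

\begin{remark}
  The second paragraph of the proof applies to any infinite semigroup that has a homomorphism to $\Ninf$ with fibres of bounded size. Thus, no such semigroup is an automaton semigroup. This includes every infinite subsemigroup of $S \rtimes T$ for finite $S$, and also the semigroup with zero $\langle p, q \mid pq = qp = 0 \rangle$.

  Neither linear growth nor finiteness of $H_\infty$ is an obstruction by itself. The adding machine generates the free monoid of rank one, which has linear growth \cite[Example~2]{DRW}. The free semigroup of rank two is an automaton semigroup \cite[Proposition~4.1]{Cain} and has $H_\infty = \emptyset$.
\end{remark}

\section{Inverse Automaton Semigroups and Invertible Automata}\label{sec:inverse}

\paragraph{Inverse Semigroups.}
A semigroup is \emph{inverse} if each element $s$ has exactly one \emph{inverse} $\bar{s}$, that is, an element with $s\bar{s}s = s$ and $\bar{s}s\bar{s} = \bar{s}$. In such a semigroup, idempotents commute and $\overline{st} = \bar{t}\bar{s}$. A semigroup of partial injections that is closed under taking converses is inverse. For these facts, see \cite[Section~5.1]{Howie}.

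\paragraph{Automaton-Inverse Semigroups.}
An automaton is \emph{invertible} if exchanging input and output on all transitions gives an automaton again. The states of the two automata together then generate an \emph{automaton-inverse semigroup}.

The map $\varphi$ in the next proof is the variant of the Preston--Vagner representation from \cite[Lemma~24]{DRW}. Describing it symmetrically in $s$ and $\bar{s}$ makes the calculations with domains and images unnecessary.

\begin{theorem}[{\cite[Theorem~25]{DRW}}]
  The automaton-inverse semigroups are exactly the automaton semigroups that are inverse.
\end{theorem}
\begin{proof}
  An automaton-inverse semigroup is generated by the disjoint union of two automata. It consists of partial injections and is closed under converses, so it is inverse. Now let $S$ be an inverse semigroup generated by an automaton, and put
  \[
    \varphi(s) = \{ (u,v) \in \Sigma^* \times \Sigma^* \mid s(u) = v \text{ and } \bar{s}(v) = u \} .
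  \]
  This is a partial injection with converse $\varphi(\bar{s})$.

  \emph{The map $\varphi$ is a homomorphism.} The inclusion $\varphi(s)\varphi(t) \subseteq \varphi(st)$ follows from $\overline{st} = \bar{t}\bar{s}$. Conversely, let $(u,w) \in \varphi(st)$ and $v = t(u)$. As $u = \bar{t}\bar{s}st(u)$ and idempotents commute,
  \[
    v = (t\bar{t})(\bar{s}s)t(u) = (\bar{s}s)(t\bar{t})t(u) = \bar{s}(w) .
  \]
  Thus, $(u,v) \in \varphi(t)$ and $(v,w) \in \varphi(s)$.

  \emph{It is injective.} Let $\varphi(s) = \varphi(t)$. For $u$ in the image of $\bar{s}$, we have $\bar{s}s(u) = u$ and so $(u, s(u)) \in \varphi(s) \subseteq t$. This shows $t\bar{s} = s\bar{s}$. The same argument for $\varphi(\bar{t}) = \varphi(\bar{s})$ shows $\bar{s}t = \bar{t}t$. Hence, $\bar{s}t\bar{s} = \bar{s}$ and $t\bar{s}t = t$, so $t$ is the inverse of $\bar{s}$, which is $s$.

  \emph{Its image is an automaton-inverse semigroup.} Let $a, b$ be letters with $(a,b) \in \varphi(s)$. Taking the section of $s\bar{s}s = s$ at $a$ and that of $\bar{s}s\bar{s} = \bar{s}$ at $b$, we see from \eqref{eq:chain} that $\bar{s}|_b$ is the inverse of $s|_a$. Consequently, for all letters $a, b$ and words $u, v$,
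  \[
    (au, bv) \in \varphi(s) \iff (a,b) \in \varphi(s) \text{ and } (u,v) \in \varphi(s|_a) .
  \]
  Take the automaton with state set $Q$ and transitions $\trans{q}{a}{b}{q|_a}$ for $(a,b) \in \varphi(q)$. It is invertible because each $\varphi(q)$ is a partial injection. By the equivalence above and induction, its state $q$ induces $\varphi(q)$. These functions generate $\varphi(S)$, which also contains their converses $\varphi(\bar{q})$. Therefore, $S \cong \varphi(S)$ is an automaton-inverse semigroup.
\end{proof}

\end{document}
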